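\documentclass[letterpaper]{amsart}

\usepackage[letterpaper,left=1.5in,right=1.5in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\cl}{cl}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Mrm}{\mathrm{M}}
\newcommand{\mm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Azumaya maximal orders and monomials]{Azumaya maximal orders can be ruled out by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

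\begin{document}

\begin{abstract}
Antieau and Williams proved, using homotopy theory, that a Brauer class of index $2$ on a smooth affine complex $6$-fold need not contain an Azumaya algebra of degree $2$. We give an elementary proof, in which the variety is explicit and the obstruction is the parity of a number of monomials. The same proof works in dimension $4$ over $\CC$ and in dimension $3$ over $\CC(t)$.
\end{abstract}

\maketitle

\section{Introduction}

Over a field $K$, every class in the Brauer group has a smallest representative. By Wedderburn's theorem, the class consists of one division algebra and the matrix algebras over it. The degree of this division algebra is the \textit{index} of the class, and the order of the class in $\Br(K)$ is its \textit{period}.

Now suppose that $K$ is the function field of a regular integral noetherian affine scheme $X$. An \textit{Azumaya algebra} of degree $r$ on $X$ is an \'etale form of $\Mrm_r(\mathscr{O}_X)$. The Brauer classes of these algebras form a subgroup $\Br(X)$ of $\Br(K)$ \cite[Theorem 7.2]{AG}. One may ask whether the division algebra attached to a class $\alpha\in\Br(X)$ extends to an Azumaya algebra on $X$, that is, whether it contains an Azumaya maximal order. This happens exactly when $\alpha$ has a representative on $X$ whose degree is the index.

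Auslander and Goldman showed that it does when $\dim X\leq 2$, and asked whether this bound is needed \cite[Section 7]{AG}. Antieau and Williams \cite{AW} found counterexamples of index $2$ and dimension $6$, and later of any prime index $p$ and dimension $2p+2$ \cite{AW2}. Both proofs are topological, and dimensions $3$, $4$ and $5$ were left open. Antieau and Chan \cite{AC} asked for algebraic examples, and for examples in dimension $3$. They constructed non-Azumaya maximal orders in dimensions $3$ and above, which does not exclude an Azumaya order in the same algebra.

We prove the following statement. Its case $d=6$, with $n$ odd, is the main theorem of Antieau and Williams \cite[Theorem 1.1]{AW}. Varieties are irreducible.

\begin{theorem}\label{thm:main}
For every $d\geq 4$ there are a smooth affine complex variety $X$ of dimension $d$ and a class $\alpha\in\Br(X)$ of period $2$ such that $\alpha$ contains an Azumaya algebra of degree $2n$ for every $n>1$, but none of degree $2$.
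\end{theorem}

The variety is
\[
X=\bigl(Y\times\{z_1z_2z_3z_4=1\}\bigr)/A_4,
\]
where the alternating group $A_4$ permutes the $z_i$, and $Y$ is any smooth affine variety of dimension $d-3$ with a free action of $A_4$. The proof applies equally to the generic point of $Y$, which gives an example of dimension $3$.

\begin{theorem}\label{thm:torus}
Let $E/E_0$ be a quartic extension of fields of characteristic $0$ whose Galois closure has group $A_4$. The torus $X=\{N_{E/E_0}(z)=1\}$ over $E_0$ carries a class $\alpha$ with the properties listed in Theorem~\ref{thm:main}.
\end{theorem}

The two corollaries drawn in \cite{AW} follow as they do there. The first now shows that the bound of Auslander and Goldman is sharp.

\begin{corollary}
For $X$ and $\alpha$ as in either theorem, the division algebra of class $\alpha$ over the function field has no Azumaya maximal order over $X$.
\end{corollary}

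\begin{proof}
Its degree divides $4$ and $6$ and is not $1$. Such an order would therefore be a representative of $\alpha$ of degree $2$.
\end{proof}

\begin{corollary}
If $n>1$ is odd, a representative of $\alpha$ of degree $2n$ is not a tensor product $\Ascr_2\otimes\Ascr_n$ of Azumaya algebras of degrees $2$ and $n$.
\end{corollary}

\begin{proof}
An Azumaya algebra's class is killed by its degree, so we would have $\alpha=n\alpha=n\cl(\Ascr_2)=\cl(\Ascr_2)$.
\end{proof}

The proof in \cite{AW} finds an obstruction in the Postnikov tower of $\mathrm{B}\PGL_2$, using $\pi_4(S^3)$ and Bott periodicity. It reaches a $6$-fold through Totaro's approximations to $\mathrm{B}(\SL_{2n}/\mu_2)$, Jouanolou's device and the affine Lefschetz theorem. None of these steps occurs here. We write down the algebras of degree $2n$, and show that an algebra of degree $2$ would make the dimension of a certain space of polynomials both even and odd. The only results quoted are descent and Morita theory for Azumaya algebras \cite{KO}, Hilbert's syzygy theorem \cite[Chapter 19]{E}, and the freeness of reflexive modules of rank $1$ over a polynomial ring.

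Several ideas come from earlier work, although we use no results from it. The torus of Theorem~\ref{thm:torus} was singled out by Kunyavski\u{\i} \cite{K}, who showed that its smooth compactifications have a non-constant Brauer class; see also \cite[Section 1]{HKY}. Our twisted modules are a concrete form of twisted sheaves \cite{L}. Resolving them by sums of rank-one modules indexed by Galois orbits is in the spirit of the $K$-theory of tori \cite{MP} and of Moody's induction theorem \cite{Mo}. Mohan Kumar \cite{MK} used the fact that, over a non-closed field, a numerical invariant can survive modulo a prime when a suitable hypersurface is removed from projective space. Lemma~\ref{lem:boundary} is a version of this for Hilbert functions; compare the use of Euler characteristics in \cite{ELW}.

\section{Proof}

Everything is built from a grading on the polynomials in four variables.

Write $\FF_4=\{0,1,\omega,\omega^2\}$. Let $G\cong A_4$ be the group of maps $i\mapsto ai+b$ of $\FF_4$ with $a\neq0$, and let $U$ be the subgroup of the four translations $t_b\colon i\mapsto i+b$. The group $G$ permutes the basis $(e_i)_{i\in\FF_4}$ of $\ZZ^4$ and fixes $e=\sum e_i$. Put
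\[
M=\Bigl\{m\in\ZZ^4:\ \sum m_i=0,\ \ m_i\equiv m_j \bmod 4\text{ for all }i,j\Bigr\},\qquad L=\ZZ^4/M.
\]
A vector represents an element of $\ZZ e\subset L$ if and only if its coordinates are all congruent modulo $4$.

Besides its \textit{ordinary} action on $L$, the group $G$ has a second one. Let $\delta(b)=2e_b-2e_0\in L$. Since $M$ contains $4e_i-4e_j$ and all permutations of $(2,2,-2,-2)$, we have $2e_i-2e_j=\delta(i+j)$ in $L$ for all $i,j$. Hence $2\delta=0$, the map $\delta$ is additive, and $g\delta(c)=\delta(ac)$ for $g\colon i\mapsto ai+b$. It follows that
\[
g*\lambda=g\lambda+\delta(\omega b)
\]
is an action of $G$ on the set $L$, which we call the \textit{twisted} action. It satisfies
\begin{equation}\label{eq:twist}
g*(\lambda+\mu)=g\lambda+g*\mu,\qquad g*\lambda\pm g*\mu=g(\lambda\pm\mu).
\end{equation}

\begin{lemma}\label{lem:orbits}
\textup{(a)} Every fixed point of the ordinary action lies in $\ZZ e$.

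\textup{(b)} For every $\lambda\in L$ there is a $t\in U$ such that neither $t*\lambda-\lambda$ nor $t*\lambda+\lambda$ lies in $\ZZ e$.

\textup{(c)} The twisted action has orbits of sizes $4$ and $6$.
\end{lemma}

\begin{proof}
(a) Let $m$ represent a fixed point and let $g$ be a $3$-cycle. The vector $gm-m\in M$ has a zero coordinate, so it is divisible by $4$. Thus any three coordinates of $m$ are congruent modulo $4$.

(b) Let $m$ represent $\lambda$. Choose $i\neq j$ with $m_i\equiv m_j\bmod 2$, and put $b=i+j$. Then $t_b$ exchanges $i$ and $j$, and exactly one of $i,j$ lies in $\{0,\omega b\}$. For either sign, the $i$-th and $j$-th coordinates of $t_bm+2e_{\omega b}-2e_0\pm m$ therefore differ by $2$ modulo $4$.

(c) The orbit of $0$ consists of the four distinct elements $\delta(b)$. For $\lambda=e_0+e_\omega$ we have $t_1*\lambda-\lambda=e-4e_0=0$ in $L$. So the stabilizer of $\lambda$ contains $t_1$, and by (b) it does not contain $U$. Such a subgroup of $A_4$ has order $2$.
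\end{proof}

Let $k$ be either the coordinate ring of a smooth affine complex variety with a free action of $G$, or a field of characteristic $0$ with a faithful action of $G$. Grade the ring
\[
B=k[x_i^{\pm1}: i\in\FF_4]
\]
by $L$, giving $x_i$ degree $e_i$. Let $G$ act on the coefficients and permute the variables. The part of degree $0$ is the group ring $B_0=k[M]$, and we set
\[
R=B_0^G,\qquad X=\Spec R.
\]

Consider a finitely generated $L$-graded $B$-module $N$ with a semilinear action of $G$. We call it \textit{ordinary} if $gN_\lambda=N_{g\lambda}$ for all $g$ and $\lambda$, and \textit{twisted} if $gN_\lambda=N_{g*\lambda}$ for all $g$ and $\lambda$. By \eqref{eq:twist}, if $V$ and $V'$ are twisted then $V\otimes_BV'$ and $\End_B(V)$ are ordinary.

\begin{lemma}\label{lem:class}
There is a class $\alpha\in\Br(X)$ with $2\alpha=0$ such that the degrees of the Azumaya algebras in $\alpha$ are exactly the ranks of the nonzero twisted modules that are projective over $B$. Every even integer greater than $2$ occurs.
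\end{lemma}

\begin{proof}
An orbit $O$ of the twisted action gives a free twisted module $\bigoplus_{\lambda\in O}Bv_\lambda$, with $v_\lambda$ of degree $\lambda$ and $gv_\lambda=v_{g*\lambda}$. By Lemma~\ref{lem:orbits}(c), direct sums of these have every even rank greater than $2$.

The ring $B$ has a unit in every degree, so $N=B\otimes_{B_0}N_0$ for every graded module $N$. The action of $G$ on $\Spec B_0$ is free, so $B_0$ is a Galois extension of $R$. Thus $B$ is faithfully flat over $R$, and Galois descent gives $N=B\otimes_RN_0^G$ for every ordinary $N$.

For a twisted projective module $V$ of rank $r>0$, put $\Ascr(V)=\End_B(V)_0^G$. Then $B\otimes_R\Ascr(V)=\End_B(V)$, so $\Ascr(V)$ is Azumaya of degree $r$ by faithfully flat descent. If $V'$ is another such module, then $Q=(V\otimes_BV')_0^G$ is finitely generated and projective over $R$, and
\[
\Ascr(V)\otimes_R\Ascr(V')\longrightarrow\End_R(Q)
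\]
is an isomorphism, since both assertions hold after tensoring with $B$. Hence all the $\Ascr(V)$ have the same class $\alpha$, and $2\alpha=0$.

Conversely, by Morita theory, any Azumaya algebra in the class of $\Ascr(V)$ has the form $\varepsilon\Mrm_s(\Ascr(V))\varepsilon$ for an idempotent $\varepsilon\in\Mrm_s(\Ascr(V))=\Ascr(V^{s})$. This algebra is $\Ascr(\varepsilon V^{s})$.
\end{proof}

It remains to exclude rank $2$. Let $F$ be the fraction field of $k$, and put
\[
S=F[x_i: i\in\FF_4],\qquad \mm=(x_i: i\in\FF_4),\qquad w=\prod x_i.
\]
Ordinary and twisted $S$-modules are defined as for $B$; in particular, they are finitely generated. The $L$-grading refines the grading by total degree. So the graded pieces of these modules are finite-dimensional over $F$, and the graded Nakayama lemma applies.

Call an ordinary $S$-module $N$ \textit{even} if $\dim_FN_{qe}$ is even for all large integers $q$. If two terms of a short exact sequence are even, so is the third. Semilinear bijections preserve dimension, and the nontrivial orbits of $U$ have size $2$ or $4$. We will therefore know that a vector space has even dimension whenever it is a direct sum of subspaces that $U$ permutes with no index fixed by all of $U$.

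\begin{lemma}\label{lem:boundary}
An ordinary $S$-module $N$ with $N[1/w]=0$ is even.
\end{lemma}

\begin{proof}
Let $Z_c\subset\Spec S$ be the locus where at least $c$ variables vanish. We show that an ordinary module $N$ supported on $Z_c$ is even, for $c=4,3,2,1$ in turn. If $c=4$, then $N$ is finite-dimensional, so $N_{qe}=0$ for large $q$.

Let $1\leq c\leq3$. For each $c$-element subset $I\subset\FF_4$, let $N(I)\subset N$ be the submodule of elements killed by a power of the ideal $(x_i:i\in I)$. No such $I$ is stable under $U$, so the ordinary module $\bigoplus_IN(I)$ is even. The components of $Z_c$ are disjoint outside $Z_{c+1}$, so the sum map $\bigoplus_IN(I)\to N$ is an isomorphism outside $Z_{c+1}$. Its kernel and cokernel are even by induction, and hence so is $N$.
\end{proof}

\begin{lemma}\label{lem:wedge}
If $N$ is a twisted $S$-module and $N[1/w]$ is projective over $S[1/w]$, then the ordinary module $\bigwedge^2N$ is even.
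\end{lemma}

\begin{proof}
Average a graded $F$-linear section of $N\to N/\mm N$ over $G$. The image of the resulting section is a $G$-stable graded space of minimal generators. Repeating this for the successive syzygies gives a minimal free resolution $P$ of $N$ by twisted modules. It is finite by Hilbert's syzygy theorem. The direct sum of its terms is $S\otimes_FW$, where $W$ is a finite-dimensional graded space with $gW_\lambda=W_{g*\lambda}$.

Let $C$ be the $(-1)$-eigenspace of the involution
\[
u\otimes v\longmapsto(-1)^{|u||v|}\,v\otimes u
\]
of the complex $P\otimes_SP$, where $|u|$ denotes homological degree. It is a complex of ordinary modules and a direct summand of $P\otimes_SP$. We have $\mathrm{H}_0(C)\cong\bigwedge^2N$. For $p>0$, the module $\mathrm{H}_p(C)\subset\Tor_p^S(N,N)$ vanishes on inverting $w$, so it is even by Lemma~\ref{lem:boundary}. A finite complex of vector spaces and its homology have the same total dimension modulo $2$. It therefore suffices to show that $C_{qe}$ has even total dimension for every $q$.

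The space $C_{qe}$ is the direct sum of the $(-1)$-eigenspaces in
\[
x^m\,(W_\lambda\otimes_F W_\mu+W_\mu\otimes_F W_\lambda).
\]
The summands are indexed by a monomial $x^m\in S$ and an unordered pair $\{\lambda,\mu\}$, possibly with $\lambda=\mu$, such that $m+\lambda+\mu=qe$ in $L$. The group $U$ permutes them, acting on pairs by the twisted action. If $U$ fixes $x^m$, then $x^m$ is a power of $w$, so $\lambda+\mu\in\ZZ e$. Lemma~\ref{lem:orbits}(b) then gives a $t\in U$ with $t*\lambda\notin\{\lambda,\mu\}$. So no index is fixed by $U$, and the dimension is even.
\end{proof}

\begin{proposition}\label{prop:rank2}
There is no twisted projective $B$-module of rank $2$.
\end{proposition}

\begin{proof}
Suppose that $V$ is one. Choose a finite $G$-stable set of homogeneous generators of $V$, and let $N$ be the $S$-submodule of $F\otimes_kV$ that they generate. Then $N$ is twisted, and $N[1/w]=F\otimes_kV$ is projective of rank $2$. Let $D$ be the double dual of $\bigwedge^2N$ over $S$, an ordinary module. The map $\bigwedge^2N\to D$ becomes an isomorphism on inverting $w$. By Lemmas~\ref{lem:boundary} and~\ref{lem:wedge}, $D$ is even.

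On the other hand, $D$ is reflexive of rank $1$ over the factorial ring $S$, so it is free. The degree of the one-dimensional space $D/\mm D$ is fixed by $G$, and so equals $le$ for some $l\in\ZZ$, by Lemma~\ref{lem:orbits}(a). Thus $D$ is freely generated by an element of degree $le$, and $\dim_FD_{qe}$ is the number of monomials in $S$ of degree $(q-l)e$. The group $U$ permutes these monomials. For $q\geq l$ it fixes exactly one of them, namely $w^{q-l}$. Their number is therefore odd, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:torus}]
By Lemma~\ref{lem:class} and Proposition~\ref{prop:rank2}, the class $\alpha$ contains an Azumaya algebra of degree $2n$ for every $n>1$, and none of degree $2$. In particular it does not contain $\Mrm_2(R)$, so its period is exactly $2$.

We finish by choosing $k$. The lattice $M$ is generated by the four vectors $4e_i-e$, with the single relation that their sum is zero. Writing $z_i=x_i^4/w$, we obtain
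\[
B_0=k[z_i: i\in\FF_4]\big/\bigl(\textstyle\prod z_i-1\bigr).
\]
For Theorem~\ref{thm:main}, let $G$ act on $\mathbb{P}^1_\CC$ as the tetrahedral group. Removing the nonempty finite set of points with nontrivial stabilizer leaves a smooth affine curve $Y_1$ with a free action. Take $Y=Y_1\times\mathbb{A}^{d-4}$ and $k=\CC[Y]$. Then $X$ is the quotient of $Y\times\mathbb{G}_m^3$ by a free action of a finite group, so it is smooth, affine and irreducible, of dimension $d$. For Theorem~\ref{thm:torus}, take $k$ to be the Galois closure of $E/E_0$. The formula for $B_0$ then identifies $X$ with the norm-one torus.
\end{proof}

The elements of order $3$ in $G$ are needed in Proposition~\ref{prop:rank2} only to locate the generator of $D$, but they cannot be dispensed with. The twisted $U$-orbit of $e_0+e_\omega$ has two elements. The construction of Lemma~\ref{lem:class}, applied to $U$, therefore shows that $\alpha$ acquires a representative of degree $2$ on the \'etale triple cover $\Spec B_0^U$ of $X$.

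\end{document}
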